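# A short proof of the high-SNR capacity theorem for MIMO optical intensity channels

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li, Moser, Wang and Wigger determined the high-SNR capacity of the MIMO optical intensity channel under per-antenna peak constraints and a total average-power constraint. We give a short, self-contained proof. An elementary exchange argument evaluates one integral. One application of Gibbs' inequality turns that integral into a converse, and the converse meets the lower bound where its derivative vanishes. The method also gives the high-SNR capacity under per-antenna average constraints for channels of any rank.

## 1. The theorem

Let $H$ be a real $n\times m$ matrix of rank $n$, with columns $H_1,\dots,H_m$. Here $n=n_{\rm R}$ and $m=n_{\rm T}$. Put $Q=[0,1]^m$ and fix $\alpha>0$. A random vector $X\in Q$ is *admissible* if $\mathbb E[\mathbf 1\cdot X]\le\alpha$. The capacity with peak power $A$ and total average power $\alpha A$ is
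$$C(A)=\sup_{X\text{ admissible}} I(X;\,AHX+Z),$$
where $Z\sim\mathcal N(0,I_n)$ is independent of $X$. We write $h$ for differential entropy, $D$ for relative entropy and $\|\cdot\|$ for the Euclidean norm. Logarithms are natural.

A *basis* is an $n$-element set $U\subseteq\{1,\dots,m\}$ whose columns form an invertible matrix $H_U$. For $j\notin U$, let $d_{U,j}$ be the unique vector of $\ker H$ that has $j$th coordinate $1$ and vanishes outside $U\cup\{j\}$. Then
$$\mathbf 1\cdot d_{U,j}=1-a_{U,j},\qquad\text{where } a_{U,j}=\mathbf 1\cdot H_U^{-1}H_j .$$

As in [1], we put $g_{U,j}=1$ if $a_{U,j}>1$ and $g_{U,j}=0$ if $a_{U,j}<1$, and break ties by perturbation. Precisely, let $w=\mathbf 1-(\varepsilon,\varepsilon^2,\dots,\varepsilon^m)$. Each $w\cdot d_{U,j}$ is a nonzero polynomial in $\varepsilon$, so it has a constant nonzero sign for all small $\varepsilon>0$. For such $\varepsilon$, define
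$$g_{U,j}=\begin{cases}1&\text{if } w\cdot d_{U,j}<0,\\ 0&\text{if } w\cdot d_{U,j}>0.\end{cases}\tag{1}$$
With $U$ ranging over all bases, put
$$s_U=\sum_{j\notin U}g_{U,j},\qquad V=\sum_U|\det H_U|,\qquad q_U=\frac{|\det H_U|}{V},\qquad \alpha_{\rm th}=\frac n2+\sum_Uq_Us_U .$$

For $\alpha<\alpha_{\rm th}$, define
$$\nu=\sup_{\lambda\in\Lambda}\left\{n\Big(1-\log\frac{\mu}{1-e^{-\mu}}-\frac{\mu e^{-\mu}}{1-e^{-\mu}}\Big)-\inf_pD(p\|q)\right\}.\tag{2}$$
Here $\mu>0$ solves $\frac1\mu-\frac{e^{-\mu}}{1-e^{-\mu}}=\frac\lambda n$, the infimum is over probability vectors $p$ with $\sum_Up_Us_U=\alpha-\lambda$, and
$$\Lambda=\big(\max\{0,\tfrac n2+\alpha-\alpha_{\rm th}\},\ \min\{\tfrac n2,\alpha\}\big).$$
If every $s_U$ is zero, both endpoints equal $\alpha$ and we read $\Lambda=\{\alpha\}$. Section 4 discusses this convention and the rule for ties.

Finally, let
$$\phi(\mu)=\int_0^1e^{-\mu\xi}\,d\xi,\qquad M(\mu)=\sum_Uq_Ue^{-\mu s_U},\qquad \Psi(\mu)=\mu\alpha+n\log\phi(\mu)+\log M(\mu).$$

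**Theorem 1** ([1, Theorem 21]).
$$\lim_{A\to\infty}\{C(A)-n\log A\}=\frac12\log\frac{V^2}{(2\pi e)^n}+\begin{cases}0&\text{if }\alpha\ge\alpha_{\rm th},\\ \nu&\text{if }\alpha<\alpha_{\rm th},\end{cases}$$
*and $\nu<0$ in the second case.*

We also show that in both cases the last term equals $\min_{\mu\ge0}\Psi(\mu)$.

## 2. Previous work and what is new

The scalar case is due to Lapidoth, Moser and Wigger [2]. Full column rank was treated in [3], and a single receive antenna in [4]. The general theorem is due to Li, Moser, Wang and Wigger [1], and theirs is the only proof of it that I know.

An early version of Chen et al. [5] shows that, under regularity conditions, the high-SNR capacity of a moment-constrained Gaussian channel is given by a maximum entropy. To deduce Theorem 1 from that result, one still needs the geometric lemma of [1] and the evaluation of the maximum. Yang et al. [7] recently treated the channel without a peak constraint, following the same plan as [1].

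The contribution here is a proof that removes most of the machinery of [1].

| Task | Proof in [1] | Proof here |
|---|---|---|
| Minimum-energy tiling | KKT conditions, Berge's maximum theorem and the zonotope volume formula; details for ties omitted (App. C) | One exchange argument, ties included; the volume formula is a consequence |
| Converse | Reveal the tile to the receiver, invert the channel on each tile, and estimate Gaussian integrals against two families of piecewise densities (App. F) | Gibbs' inequality with one test function |
| Achievability | Entropy power inequality (App. E) | Conditioning reduces entropy |
| Matching the bounds | A multiplier depending on $A$ and $p$, three regimes, and an interchange of limit and supremum (App. G) | One fixed multiplier, given by $\Psi'(\mu)=0$ |

The main change is in the converse. Its test function is defined by a minimization over inputs, so the required estimate follows by substituting the transmitted input. The distribution of the tile containing the signal never appears. There is therefore no supremum over such distributions to control as $A\to\infty$.

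The tiles and the input distributions below are those of [1], but no result of [1]–[7] is used. The tools are classical:

- Step 1 uses the reduced-cost test and the lexicographic perturbation of linear programming [8]. For tilings of this kind, see [9, 10].
- The test function in Step 2 is a Pasch–Hausdorff envelope [11, Ch. 9].
- Bounding capacity with a test output density is the duality method of [12].

Everything needed from these sources is proved below. I do not reprove the finite-SNR bounds of [1], which are separate results and are no longer needed for Theorem 1.

## 3. Proof of Theorem 1

Since $I(X;AHX+Z)=h(HX+Z/A)+n\log A-h(Z)$ and $h(Z)=\frac n2\log 2\pi e$, we must find the limit of
$$S(A)=\sup_{X\text{ admissible}}h(HX+Z/A)-\log V .$$

### Step 1. One integral

Let $K=HQ$. The *fibre* of $y\in K$ is $\{x\in Q:Hx=y\}$. Let $c(y)$ be the minimum of $\mathbf 1\cdot x$ on this fibre. For each basis $U$, let
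$$F_U=\{x\in Q:\ x_j=g_{U,j}\text{ for all }j\notin U\}.$$

**Lemma 2.**

(a) *If $x\in F_U$, then $c(Hx)=\mathbf 1\cdot x$.*

(b) *Almost every $y\in K$ lies in exactly one of the parallelepipeds $HF_U$.*

(c) *Some basis has $s_U=0$.*

*Proof.* (a) Let $x\in F_U$, and let $x'\ne x$ be in the same fibre. A vector of $\ker H$ is determined by its coordinates outside $U$, so
$$x'-x=\sum_{j\notin U}(x'_j-g_{U,j})\,d_{U,j}.$$
By (1), each nonzero coefficient has the same sign as $w\cdot d_{U,j}$. Hence $w\cdot x'>w\cdot x$. Thus $x$ is the *unique* minimizer of $w\cdot x$ on its fibre. Letting $\varepsilon\to0$ gives (a).

(b) Discard all sets $HF$ for which $F$ is a face of $Q$ and $\dim HF<n$. Their union is null. For a remaining $y\in K$, let $x$ minimize $w\cdot x$ on the fibre of $y$, and let $J=\{j:0<x_j<1\}$. The point $x$ lies on a face whose free coordinates are $J$. That face was not discarded, so $J$ contains a basis $U$.

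Suppose $x_j\ne g_{U,j}$ for some $j\notin U$. Take a short step along $\pm d_{U,j}$ that moves $x_j$ toward $g_{U,j}$. The step stays in the fibre, because $U\subseteq J$. By (1) it lowers $w\cdot x$, which is impossible. Hence $x\in F_U$.

If also $y\in HF_{U'}$, uniqueness of the minimizer gives $x\in F_{U'}$. Then $U\subseteq J\subseteq U'$, so $U=U'$.

(c) The union of the $HF_U$ is closed, and by (b) it is dense in the convex body $K$. So $0=Hx$ for some $x$ in some $F_U$, and $s_U\le\mathbf 1\cdot x=c(0)=0$. ∎

Parametrize $HF_U$ by the coordinates $(x_i)_{i\in U}\in[0,1]^n$. The Jacobian is $|\det H_U|=Vq_U$, and $c=s_U+\sum_{i\in U}x_i$ by (a). Summing over $U$ with (b) gives
$$\int_Ke^{-\mu c(y)}\,dy=V\,\phi(\mu)^nM(\mu).\tag{3}$$

### Step 2. The converse

**Lemma 3.** *For every $\mu\ge0$, $\ \limsup_{A\to\infty}S(A)\le\Psi(\mu)$.*

*Proof.* For $t\ge1$, define the continuous function
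$$f_t(y)=\min_{x\in Q}\big\{\mu\,\mathbf 1\cdot x+t\,\|y-Hx\|\big\},\qquad y\in\mathbb R^n .$$
Then $e^{-f_t(y)}\le e^{-\operatorname{dist}(y,K)}$, which is integrable.

Let $X$ be admissible and $Y=HX+Z/A$. Taking $x=X$ in the minimum gives $f_t(Y)\le\mu\,\mathbf 1\cdot X+t\|Z\|/A$. Gibbs' inequality (nonnegativity of relative entropy), applied with the density proportional to $e^{-f_t}$, gives
$$h(Y)\le\mathbb Ef_t(Y)+\log\int e^{-f_t}\le\mu\alpha+\frac tA\,\mathbb E\|Z\|+\log\int e^{-f_t}.\tag{4}$$
The right side does not depend on $X$.

As $t\to\infty$, $f_t(y)$ increases to a limit $L\le\infty$. If $L$ is finite, the minimizers $x_t$ satisfy $\|y-Hx_t\|\le L/t$ and $\mu\,\mathbf 1\cdot x_t\le L$. A limit point of the $x_t$ then shows that $y\in K$ and $\mu c(y)\le L$. So $\lim_t e^{-f_t}$ vanishes off $K$ and is at most $e^{-\mu c}$ on $K$. By dominated convergence and (3),
$$\lim_{t\to\infty}\int e^{-f_t}\le V\phi(\mu)^nM(\mu).$$
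Now take $t=\sqrt A$ in (4). ∎

### Step 3. Achievability

Fix $\mu\ge0$ and a probability vector $p$ on the bases. Draw $U$ according to $p$. Then draw $X\in F_U$ with its $n$ free coordinates independent, each having density $e^{-\mu\xi}/\phi(\mu)$ on $[0,1]$. The expected sum of these coordinates is
$$\ell(\mu)=-n\frac{\phi'(\mu)}{\phi(\mu)}=n\Big(\frac1\mu-\frac{e^{-\mu}}{1-e^{-\mu}}\Big),\qquad \ell(0)=\frac n2 .$$
The function $\ell$ decreases strictly to $0$, since its derivative is minus a variance. The power of $X$ is $\ell(\mu)+\sum_Up_Us_U$.

By Lemma 2(b), the density of $HX$ at $Hx$, for $x\in F_U$, is almost everywhere
$$\frac{p_U}{Vq_U}\,\phi(\mu)^{-n}\exp\Big(-\mu\sum_{i\in U}x_i\Big).$$
Therefore $h(HX)=\log V+R(\mu,p)$, where
$$R(\mu,p)=n\log\phi(\mu)+\mu\,\ell(\mu)-D(p\|q).$$
Also $h(HX+Z/A)\ge h(HX+Z/A\mid Z)=h(HX)$. So for every $A$,
$$S(A)\ge R(\mu,p)\qquad\text{whenever}\qquad \ell(\mu)+\sum_Up_Us_U\le\alpha .\tag{5}$$

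### Step 4. The bounds meet

**Case $\alpha\ge\alpha_{\rm th}$.** By (5), $S(A)\ge R(0,q)=0$. By Lemma 3, $\limsup S(A)\le\inf\Psi\le\Psi(0)=0$. Hence $S(A)\to0=\min\Psi$.

**Case $\alpha<\alpha_{\rm th}$.** Since $\phi(\mu)=(1-e^{-\mu})/\mu$, definition (2) reads
$$\nu=\sup\Big\{R(\mu,p):\ \ell(\mu)\in\Lambda,\ \ \ell(\mu)+\sum_Up_Us_U=\alpha\Big\}.\tag{6}$$
Thus (5) and Lemma 3 give
$$\nu\le\liminf_{A\to\infty}S(A)\le\limsup_{A\to\infty}S(A)\le\inf_{\mu\ge0}\Psi(\mu).\tag{7}$$
It remains to find one pair $(\mu,p)$ allowed in (6) with $R(\mu,p)=\Psi(\mu)<0$.

Put $p^\mu_U=q_Ue^{-\mu s_U}/M(\mu)$ and $\bar s(\mu)=\sum_Up^\mu_Us_U$. Then
$$\Psi'(\mu)=\alpha-\ell(\mu)-\bar s(\mu),\qquad \Psi(0)=0,\qquad\Psi'(0)=\alpha-\alpha_{\rm th}<0 .$$
Moreover $\Psi(\mu)\to\infty$ as $\mu\to\infty$, because $\phi(\mu)\ge1/(1+\mu)$ and $M$ is bounded away from zero by Lemma 2(c). So $\Psi$ attains a negative minimum at some $\mu>0$. At this point $\ell(\mu)+\bar s(\mu)=\alpha$, and
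$$R(\mu,p^\mu)=n\log\phi(\mu)+\mu\,\ell(\mu)+\mu\,\bar s(\mu)+\log M(\mu)=\Psi(\mu).$$

We check that $\ell(\mu)\in\Lambda$. If every $s_U$ is zero, then $\ell(\mu)=\alpha$, as required. Otherwise $s_U$ is nonconstant by Lemma 2(c), so $\bar s'(\mu)=-\operatorname{Var}_{p^\mu}(s_U)$ is always negative. Hence
$$0<\bar s(\mu)<\bar s(0)=\alpha_{\rm th}-\tfrac n2 .$$
Together with $0<\ell(\mu)<n/2$, this says that $\ell(\mu)=\alpha-\bar s(\mu)$ lies in $\Lambda$.

Equality therefore holds throughout (7), and $S(A)\to\nu=\min\Psi<0$. This proves Theorem 1. ∎

**Example.** For the matrix $H=\left(\begin{smallmatrix}1&1.5&3\\2&2&1\end{smallmatrix}\right)$ used in [1], the bases $\{1,2\},\{1,3\},\{2,3\}$ have $|\det H_U|=1,\,5,\,4.5$ and $s_U=0,1,0$. So $\alpha_{\rm th}=31/21\approx1.4762$, as found there, and
$$\nu=\min_{\mu\ge0}\Big\{\mu\alpha+2\log\frac{1-e^{-\mu}}\mu+\log\frac{11+10e^{-\mu}}{21}\Big\}.$$

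## 4. Two degenerate cases in the original statement

Our statement differs from the printed one in [1] in two degenerate cases. In both, the printed version needs a small repair.

**Ties.** When $a_{U,j}=1$, rule (1) sets $g_{U,j}=1$ exactly when the first nonzero coordinate of $d_{U,j}$ is positive. This agrees with Algorithm 4 of [1], except possibly when $j>\min U$ and the first entry of $H_U^{-1}H_j$ is zero. The printed algorithm then returns $0$, which can be wrong. For $H=[e_1,e_2,e_2]$ it gives two identical tiles and $\alpha_{\rm th}=1$, whereas the uniform distribution on $K=[0,1]\times[0,2]$ needs power $3/2$.

Rule (1) carries out a perturbation of the kind intended in [1, App. C]. The rest of our proof uses only the conclusions of Lemma 2. So Theorem 1 holds for every tie-breaking rule that produces a minimum-energy tiling, and by (3) all such rules give the same $\Psi$.

**An empty interval.** Every $s_U$ can be zero even when $m>n$, as for $H=[e_1,e_2,-e_1-e_2]$. The open interval in [1] is then empty, and it must be read as $\{\alpha\}$.

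## 5. Further consequences

Nothing in this section is needed for Theorem 1.

### Other noise

The proof used only that $\mathbb E\|Z\|$ and $h(Z)$ are finite. Theorem 1 therefore holds for any such noise independent of the input, with $h(Z)$ in place of $\frac n2\log2\pi e$.

### Other average constraints

For $u\in\mathbb R^m$, define $g_{U,j}(u)$ by (1) with $w=u-(\varepsilon,\dots,\varepsilon^m)$, and put
$$P(u)=\sum_U|\det H_U|\,\prod_{i\in U}\phi(u_i)\prod_{j\notin U}e^{-u_j\,g_{U,j}(u)} .$$

**Theorem 4.** *Let $B\subseteq Q$ be a compact convex set that meets $(0,1)^m$. Let $C_B(A)$ be the capacity under the constraints $X\in Q$ and $\mathbb EX\in B$. Then*
$$\lim_{A\to\infty}\{C_B(A)-n\log A\}=\min_{u\in\mathbb R^m}\Big\{\max_{b\in B}u\cdot b+\log P(u)\Big\}-h(Z).$$

Taking $B$ to be a point or a box gives per-antenna average constraints with equality or inequality. The corresponding high-SNR problems were treated for rank $1$ in [6] and rank $m-1$ in [5]. To my knowledge, the formula for general rank is new.

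*Proof.* Let $c_u(y)$ be the minimum of $u\cdot x$ on the fibre of $y$. The proofs of Lemma 2(a,b) are unchanged with $u$ in place of $\mathbf 1$, and they give $\int_Ke^{-c_u}=P(u)$.

Run the proof of Lemma 3 with the nonnegative cost $u\cdot x+\sum_j|u_j|$ in place of $\mu\,\mathbf 1\cdot x$. The added constant cancels, and for every $u$ we obtain
$$\limsup_{A\to\infty}\ \sup_{\mathbb EX\in B}h(HX+Z/A)\le\max_{b\in B}u\cdot b+\log P(u).\tag{8}$$
Let $\eta=\sup_{\mathbb EX\in B}h(HX)$. Since $h(HX+Z/A)\ge h(HX)$, it suffices to find $u$ for which the right side of (8) is at most $\eta$.

The set
$$G=\{(\mathbb EX,r)\in\mathbb R^m\times\mathbb R:\ X\in Q,\ r\le h(HX)\}$$
is convex, by concavity of entropy. Its projection to $\mathbb R^m$ contains $(0,1)^m$, as one sees by taking $X$ uniform on a small cube. In particular $-\infty<\eta\le\log V$.

The convex sets $G$ and $B\times(\eta,\infty)$ are disjoint. A separating hyperplane gives $(u,\tau)\ne0$ such that
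$$\tau r-u\cdot a\le\tau r'-u\cdot b\qquad\text{for all }(a,r)\in G,\ b\in B,\ r'>\eta .$$
Letting $r'\to\infty$ shows $\tau\ge0$. If $\tau=0$, taking $b\in B\cap(0,1)^m$ forces $u=0$, a contradiction. So we may assume $\tau=1$.

Draw a point of $K$ with density $e^{-c_u}/P(u)$, and let $X$ be its cheapest preimage, as given by Lemma 2 for the cost $u$. Then $h(HX)=u\cdot\mathbb EX+\log P(u)$. Substituting $(a,r)=(\mathbb EX,h(HX))$ and letting $r'\downarrow\eta$ gives $\log P(u)+u\cdot b\le\eta$ for all $b\in B$. ∎

### Low SNR

The other asymptotic result in [1] is the low-SNR slope (Theorem 22 there, first proved in [13]). For completeness, we derive it by the standard $\chi^2$ computation for Gaussian mixtures.

Let $Z$ be standard Gaussian, let $W=HX-\mathbb E[HX]$, and let $W'$ be an independent copy of $W$. Put $\rho=\operatorname{diam}K$, so that $\|W\|\le\rho$. Then
$$I(X;AHX+Z)=\tfrac12A^2\,\mathbb E\|W\|^2-D(P_{AW+Z}\|P_Z).$$
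For $A\rho\le1$,
$$0\le D(P_{AW+Z}\|P_Z)\le\chi^2(P_{AW+Z}\|P_Z)=\mathbb E\,e^{A^2W\cdot W'}-1\le A^4\rho^4 .$$
The last step uses $\mathbb E[W\cdot W']=0$ and $e^s\le1+s+s^2$ for $|s|\le1$. The bound is uniform in $X$, so as $A\to0$,
$$C(A)=\tfrac12A^2\sup_{X\text{ admissible}}\operatorname{tr}\operatorname{Cov}(HX)+O(A^4).$$
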